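\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{POSITIVELY CURVED SUBMANIFOLDS OF CODIMENSIONS THREE AND FOUR\footnote{2020 Mathematics Subject Classification. 53C40; 53C20; 53C42.
\newline \indent Keywords: Submanifolds, sphere theorem, positive sectional curvature, lens spaces, isotropic curvature.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\begin{document}
\maketitle

\begin{abstract}
A compact positively curved submanifold of Euclidean space with dimension at least three and codimension at most two is a sphere. We prove that this bound on the codimension is sharp: for every $p\geq2$, the lens space $L(p,1)$ embeds with positive sectional curvature in $\R^6$, and even in the unit sphere $S^5$. We then show that a compact $3$-manifold embeds with positive sectional curvature in $\R^7$ if and only if it is diffeomorphic to a spherical space form. Finally, for every $n\geq4$, we construct a positively curved $n$-sphere in $\R^{n+3}$ whose isotropic curvature is somewhere negative.
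\end{abstract}

\section{Introduction}

Positive curvature restricts the topology of a Euclidean submanifold severely when the codimension is small. By Hadamard's theorem, a compact hypersurface of positive sectional curvature bounds a convex body. In codimension two, the basic results are due to Weinstein and Moore. All manifolds below are connected, and immersed manifolds carry the induced metric.

\head{Theorem A (\cite{Weinstein}).} \emph{A submanifold $M^n$ of $\R^{n+2}$ with positive sectional curvature has positive curvature operator.}

\head{Theorem B (\cite{Moore}).} \emph{Let $M^n$, $n\geq3$, be a compact manifold immersed in $\R^{n+2}$ with positive sectional curvature. Then $M$ is a homotopy sphere.}

\medskip
By the convergence theorems for the Ricci flow due to Hamilton \cite{Hamilton} and B\"ohm--Wilking \cite{BW}, such a manifold is diffeomorphic to $S^n$. Submanifolds of codimension two with nonnegative curvature were studied by Baldin--Mercuri \cite{BM} and Florit--Ziller \cite{FZ}. See \cite{MooreP} for problems relating the curvature and topology of Euclidean submanifolds.

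The assumption $n\geq3$ in Theorem B is necessary. The Veronese surface is a positively curved projective plane in $S^4$, and by the recent preprint \cite{OpenAI} every compact Riemannian surface even immerses isometrically in $\R^4$. For $n\geq 3$, the standard embeddings of the projective spaces \cite{Tai} give the positively curved examples
$$\R P^3\subset\R^9,\qquad \C P^2\subset\R^8,\qquad \mathbb{H}P^2\subset\R^{14},\qquad \mathbb{O}P^2\subset\R^{26}.$$
Thus the sphere theorem holds in codimension two and fails in codimension four. To our knowledge, the remaining case has been open since Moore's work in 1978.

\head{Problem.} \emph{Is every compact positively curved submanifold $M^n$ of $\R^{n+3}$, $n\geq3$, a homotopy sphere?}

\medskip
We answer this question in the negative in Section 3. There are infinitely many homotopy types of counterexamples, and they can be placed in a round sphere with codimension two.

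\head{Theorem 1.1.} \emph{Let $p\geq2$ be an integer and let $0<c<1/p^2$. Then the lens space $L(p,1)$ has a smooth embedding into the unit sphere $S^5\subset\R^6$ whose sectional curvature satisfies $K>c$. In particular, $\R P^3$ embeds in $\R^6$ with positive sectional curvature.}

\head{Remark 1.1.} Both ambient dimensions are optimal. Theorem B excludes $\R^5$, and $L(p,1)$ has no embedding at all into $S^4$ by Hantzsche's theorem \cite{Hantzsche}. The case $p=2$ also shows that a sphere theorem for submanifolds $M^3\subset S^5$ with $K>c$ requires $c\geq\frac14$.

\medskip
In Section 4 we show that, with one more dimension, the embedding places no restriction on the topology.

\head{Theorem 1.2.} \emph{A compact $3$-manifold without boundary has a smooth embedding into $\R^7$ with positive sectional curvature if and only if it is diffeomorphic to a spherical space form.}

\medskip
This includes the Poincar\'e homology sphere. Theorems B, 1.1 and 1.2 give the following.

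\head{Corollary 1.1.} \emph{Let $M$ be a $3$-dimensional spherical space form with $\pi_1(M)\neq0$, and let $N$ be the least integer such that $M$ immerses in $\R^N$ with positive sectional curvature. Then $N\in\{6,7\}$. If $M=L(p,1)$, then $N=6$.}

\medskip
Theorem A is trivial for $n\leq 3$. In Section 5 we prove that it fails in codimension three for every $n\geq4$, even if its conclusion is weakened to nonnegative isotropic curvature.

\head{Theorem 1.3.} \emph{For every $n\geq4$ there is a smooth embedding of $S^n$ into $\R^{n+3}$ with positive sectional curvature such that
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}<0$$
for some orthonormal four-frame.}

\head{Remark 1.2.} We do not decide the Problem for any fixed $n\geq4$. Theorem 1.3 shows that it cannot be settled by applying the theorems on positive isotropic curvature \cite{MM,BT} to the induced metric. The closest earlier result we know in this direction is Agaoka's \cite{Agaoka}, that the Gauss equation of $\C P^2$ has an algebraic solution in codimension three.

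\medskip
The constructions use two known devices. One is to gain length by spiralling, which goes back to Nash \cite{Nash}. The other is to vary parameters slowly on a logarithmic scale, as in the local flexibility lemma of Gromov \cite{Gromov} and B\"ar--Hanke \cite{BH}. In Theorem 1.1 the spiralling takes place in the phases of the three complex coordinates, so it costs no extra dimension.

\section{Notation and lemmas}

Let $h$ be the second fundamental form of a Euclidean submanifold. The Gauss equation reads
\begin{equation}\label{gauss}
R_{ijkl}=\langle h(e_i,e_k),h(e_j,e_l)\rangle-\langle h(e_i,e_l),h(e_j,e_k)\rangle .
\end{equation}
Hence $K>c$ is a $C^2$-open condition on immersions of a compact manifold. In dimension three every bivector is decomposable, so $K>c$ holds if and only if all eigenvalues of the curvature operator exceed $c$.

We write $x,y$ for the coordinates on $T^2=\R^2/(2\pi\Z)^2$. A \emph{character} is an integer linear combination $\chi$ of $x$ and $y$. Then $e^{i\chi}$ and $d\chi$ are well defined on $T^2$. We write $A\approx B$ if $A/B$ lies between two positive constants. The letters $c_1$ and $C$ denote positive constants that may change from line to line.

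The first lemma is the standard curvature formula for a metric with a circle symmetry.

\head{Lemma 2.1.} \emph{Let $(\Sigma,g_\Sigma)$ be a surface with Gauss curvature $K_\Sigma$ and area form $dA$. Let $\theta$ be a connection form on a circle bundle over $\Sigma$, and let $\varphi$ be a positive function on $\Sigma$. Define $u$ by $\varphi\,d\theta=2u\,dA$. For the metric $g_\Sigma+\varphi^2\theta^2$, in an orthonormal frame with $e_3$ vertical, we have
$$R_{1212}=K_\Sigma-3u^2,\qquad R_{12i3}=-\Big(u_i+2u\frac{\varphi_i}{\varphi}\Big),\qquad R_{i3j3}=u^2\delta_{ij}-\frac{\varphi_{ij}}{\varphi}.$$
Here $i,j\in\{1,2\}$, and the subscripts on $u$ and $\varphi$ denote covariant derivatives on $\Sigma$.}

\head{Proof.} Let $\omega_1,\omega_2$ be an oriented orthonormal coframe on $\Sigma$ with connection form $\bar\omega_{12}$. Put $\omega_3=\varphi\theta$ and $l=\log\varphi$. The equations $d\omega_i=\sum_j\omega_{ij}\wedge\omega_j$ are solved by
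$$\omega_{12}=\bar\omega_{12}+u\omega_3,\qquad \omega_{13}=l_1\omega_3+u\omega_2,\qquad \omega_{23}=l_2\omega_3-u\omega_1 .$$
Substituting these into $d\omega_{ij}-\sum_k\omega_{ik}\wedge\omega_{kj}=-\frac12\sum_{k,m}R_{ijkm}\omega_k\wedge\omega_m$ gives the formulas. \qed

\head{Lemma 2.2.} \emph{Let $a,b>0$ and $\tau$ be functions of $t$, and let
\begin{equation}\label{toric}
g=dt^2+a^2dx^2+b^2(dy-\tau\,dx)^2 .
\end{equation}
Put $u=b\tau'/(2a)$ and
$$J_0=u^2-\frac{a'b'}{ab},\quad J_{11}=-\frac{a''}{a}-3u^2,\quad J_{22}=u^2-\frac{b''}{b},\quad J_{12}=J_{21}=u'+2u\frac{b'}{b}.$$
Then the eigenvalues of the curvature operator of $g$ are $J_0$ and the eigenvalues of the matrix $(J_{ij})$.}

\head{Proof.} Apply Lemma 2.1 with $g_\Sigma=dt^2+a^2dx^2$, $\varphi=b$ and $\theta=dy-\tau dx$. We have $K_\Sigma=-a''/a$, and the Hessian of $b$ is $\mathrm{diag}(b'',a'b'/a)$. The sign of $u$ does not affect the eigenvalues. \qed

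\medskip
The next lemma lengthens the $t$-direction without changing the rest of the metric.

\head{Lemma 2.3.} \emph{Let $\chi_1,\chi_2,\chi_3$ be characters with $\sum_jw_j\chi_j=0$, where $0\neq w\in\R^3$. Let $f=(f_1,f_2,f_3)$ and $\sigma$ be smooth real functions on an interval $I$, and assume that all $f_j$ are positive on $\mathrm{supp}\,\sigma$. Then there are smooth functions $\psi_j$ on $I$, locally constant off $\mathrm{supp}\,\sigma$, such that the map
$$\Phi=\big(f_je^{i(\chi_j+\psi_j)}\big)_{j=1,2,3}:I\times T^2\longrightarrow\C^3$$
satisfies $|d\Phi|^2=(|f'|^2+\sigma^2)\,dt^2+\sum_jf_j^2\,d\chi_j^2$.}

\head{Proof.} On the open set where all $f_j$ are positive, put
$$W=\sum_k\frac{w_k^2}{f_k^2},\qquad \psi_j'=\frac{\sigma w_j}{f_j^2\sqrt W}.$$
Off $\mathrm{supp}\,\sigma$, put $\psi_j'=0$. These two open sets cover $I$, and the definitions agree on their intersection. We have
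$$|d\Phi|^2=|f'|^2dt^2+\sum_jf_j^2(d\chi_j+\psi_j'\,dt)^2 .$$
The mixed term is a multiple of $dt\sum_jw_jd\chi_j=0$, and $\sum_jf_j^2\psi_j'^2=\sigma^2$. \qed

\section{Lens spaces in the five-sphere}

In this section we prove Theorem 1.1. We begin with a metric on a solid torus.

Fix coprime integers $1\leq q<p$ and a number $0<c<1/p^2$. Choose $\gamma_0\in(0,\frac\pi2)$ so that $\lambda_0=\cos\gamma_0$ satisfies $\lambda_0^2/p^2>c$. Fix smooth nondecreasing functions $\gamma(s)$ and $\vartheta(s)$ on $\R$ such that
$$\gamma=0\ \text{ for } s\leq-4,\qquad \frac{d\gamma}{ds}>0\ \text{ on }(-4,-1),\qquad \gamma=\gamma_0\ \text{ for } s\geq-1,$$
$$\vartheta=0\ \text{ for } s\leq-3,\qquad \vartheta=\frac\pi2\ \text{ for } s\geq-2 .$$
Let $V=\{(e^{ix},be^{iy}):0\leq b\leq p/\sqrt2\}$. For a small $\eta>0$, we regard $\gamma$ and $\vartheta$ as functions of $b$ through $s=\eta\log b$. Put $\lambda=\cos\gamma$ and
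$$f_2=b\cos\vartheta,\qquad f_3=\frac bp\sin\vartheta,\qquad f_1=\sqrt{1-f_2^2-f_3^2}.$$
Completing the square gives
\begin{equation}\label{square}
f_1^2dx^2+f_2^2dy^2+f_3^2(p\,dy-q\,dx)^2=a^2dx^2+b^2(dy-\tau\,dx)^2,
\end{equation}
where
$$\tau=\frac qp\sin^2\vartheta,\qquad a=\sqrt{1-mb^2},\qquad m=\frac1{p^2}+\cos^2\vartheta\Big(1-\frac{1+q^2\sin^2\vartheta}{p^2}\Big).$$
Since $1+q^2\leq p^2$, we have $1/p^2\leq m\leq1$. Define $t$ by
$$dt=\frac{db}{\lambda a},\qquad t=0\ \text{ at } b=0,$$
and let $g$ be the metric (\ref{toric}) on $V$. A prime denotes $d/dt$.

For $b\leq e^{-4/\eta}$ we have $f=(\cos t,\sin t,0)$. There $g$ is the metric of the unit $3$-sphere near a great circle, so it is smooth along the core of $V$. For $b\geq e^{-1/\eta}$, the substitution $b=p\sin r$ gives $f=(\cos r,0,\sin r)$ and
\begin{equation}\label{outer}
g=\frac{p^2}{\lambda_0^2}\,dr^2+\cos^2r\,dx^2+\sin^2r\,(p\,dy-q\,dx)^2 .
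\end{equation}
The boundary of $V$ is given by $r=\pi/4$.

\head{Lemma 3.1.} \emph{If $\eta$ is sufficiently small, then the following statements hold.\\
$(i)$ The sectional curvature of $g$ is greater than $c$.\\
$(ii)$ $|f'|\leq1$, and $\sigma=\sqrt{1-|f'|^2}$ is smooth and vanishes near $t=0$.\\
$(iii)$ $f_1'<0$ for $b>0$, and $f_1>f_3$ for $b<p/\sqrt2$.}

\head{Proof.} Let $D=b\,\frac{d}{db}$. On functions of $s$ we have $D=\eta\frac{d}{ds}$. The constants in this proof do not depend on $\eta$ or $b$.

(i) Put $\mu=m+\frac12Dm$. Then $b'=\lambda a$, $a'=-\lambda\mu b$ and $u=\frac12\lambda D\tau$. Hence
$$-\frac{a'b'}{ab}=\lambda^2\mu,\qquad -\frac{a''}{a}=\lambda^2\mu+\lambda D(\lambda\mu),\qquad -\frac{b''}{b}=\lambda^2\mu-\frac{a^2}{b^2}\lambda D\lambda .$$
In the notation of Lemma 2.2, this yields
\begin{align*}
J_0&=\lambda^2m+O(\eta),& J_{22}&=\lambda^2m+O(\eta)+\eta\,\frac{a^2}{b^2}\cos\gamma\sin\gamma\,\frac{d\gamma}{ds},\\
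J_{11}&=\lambda^2m+O(\eta),& J_{12}&=\frac ab\,(Du+2u).
\end{align*}
The last term of $J_{22}$ is nonnegative, and $J_{12}=0$ unless $s\in[-3,-2]$. On $[-3,-2]$ we have $|J_{12}|\leq C\eta a/b$, while the last term of $J_{22}$ is at least $c_1\eta a^2/b^2$. For real $\xi_1,\xi_2$,
$$2|J_{12}\xi_1\xi_2|\leq \frac{C^2}{c_1}\,\eta\,\xi_1^2+c_1\eta\,\frac{a^2}{b^2}\,\xi_2^2 .$$
So every eigenvalue of the curvature operator is at least $\lambda^2m-O(\eta)\geq\lambda_0^2/p^2-O(\eta)$. This proves (i).

(ii) For $s\leq-3$ we have $f=(\sqrt{1-b^2},b,0)$ and $a=\sqrt{1-b^2}$. Thus $|f'|=\lambda$ and $\sigma=\sin\gamma$. For $s\geq-2$ we have $f=(a,0,b/p)$ and $|f'|=\lambda/p<1$. For $-3\leq s\leq-2$ we have $b\leq e^{-2/\eta}$ and
$$f_2'=\lambda a\big(\cos\vartheta+O(\eta)\big),\qquad f_3'=\frac{\lambda a}{p}\big(\sin\vartheta+O(\eta)\big),\qquad f_1'=O(b).$$
Hence $|f'|^2\leq\cos^2\gamma(-3)+O(\eta)<1$ there. This proves (ii).

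(iii) We have $f_1^2=1-\nu b^2$ with $\nu=\cos^2\vartheta+p^{-2}\sin^2\vartheta\geq p^{-2}$, and $D(\nu b^2)=(2\nu+O(\eta))b^2>0$. If $s\leq-2$, then $f_1$ is close to $1$ and $f_3$ is close to $0$. If $s\geq-2$, then $f_1=\cos r>\sin r=f_3$ for $r<\pi/4$. \qed

\medskip
We now glue two such solid tori. Choose integers $\tilde q$ and $j$ with $1\leq\tilde q<p$ and $q\tilde q=1+pj$. The characters
$$\tilde x=py-qx,\qquad \tilde y=\tilde qy-jx$$
form a basis of the character lattice, and $p\tilde y-\tilde q\tilde x=x$. Let $\widetilde V$ be the solid torus constructed as above from $(p,\tilde q)$, with angles $\tilde x,\tilde y$ and the same $\lambda_0$. The meridian of $\widetilde V$ is tangent to $p\,\partial_x+q\,\partial_y$. Hence the union of $V$ and $\widetilde V$ along $T^2$ is $L(p,q)$.

Under $\tilde r=\frac\pi2-r$, the expression (\ref{outer}) for $\widetilde V$ becomes the one for $V$. So the two metrics form a smooth metric $g$ on $L(p,q)$ with $K>c$. Extend $t$ as the distance from the core of $V$. It ranges over an interval $[0,\ell]$, and $t=\ell$ on the core of $\widetilde V$. Put
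$$F=(F_1,F_2,F_3,F_4)=\begin{cases}(f_1,f_2,f_3,0)&\text{on }V,\\ (\tilde f_3,0,\tilde f_1,\tilde f_2)&\text{on }\widetilde V.\end{cases}$$
Then $F$ is a smooth function of $t$ with $|F|=1$, and $F_2$ and $F_4$ have disjoint supports. By (\ref{square}),
\begin{equation}\label{glued}
g=dt^2+F_1^2dx^2+F_2^2dy^2+F_3^2d\tilde x^2+F_4^2d\tilde y^2 .
\end{equation}
By Lemma 3.1(ii), $\sigma=\sqrt{1-|F'|^2}$ is smooth and has compact support in $(0,\ell)$.

\head{Theorem 3.1.} \emph{For $0<c<1/p^2$, every lens space $L(p,q)$ has a smooth immersion into $S^5\times\R\subset\R^7$ with $K>c$.}

\head{Proof.} The map
$$\Big(F_1e^{ix},\ F_2e^{iy}+F_4e^{i\tilde y},\ F_3e^{i\tilde x},\ \int_0^t\sigma\Big)$$
is smooth, because near each core it is a standard parametrization of an open subset of a unit $3$-sphere. It induces the metric (\ref{glued}). \qed

\medskip
For $q=1$, the last coordinate can be removed.

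\head{Proof of Theorem 1.1.} Let $q=\tilde q=1$. Then $j=0$ and $\tilde y=y$. Put
$$(\chi_1,\chi_2,\chi_3)=(x,\,y,\,py-x),\qquad f=(F_1,\,F_2+F_4,\,F_3):[0,\ell]\to S^2 .$$
Then $\chi_1-p\chi_2+\chi_3=0$ and $g=(|f'|^2+\sigma^2)dt^2+\sum_kf_k^2d\chi_k^2$. We have $|f'|=1$ at both ends. Lemma 3.1(iii), applied to $V$ and $\widetilde V$, then shows that $f$ is an embedded arc.

Choose $t_0>0$ such that $\mathrm{supp}\,\sigma\subset(2t_0,\ell-2t_0)$, $f=(\cos t,\sin t,0)$ on $[0,2t_0]$, and $f=(0,\sin(\ell-t),\cos(\ell-t))$ on $[\ell-2t_0,\ell]$. Let $\zeta\geq0$ be a smooth function with compact support in $(0,\ell)$ that is positive on $[t_0,\ell-t_0]$. For $\delta>0$ put
$$\hat f=\frac{f+\delta\zeta\,(1,1,1)}{|f+\delta\zeta\,(1,1,1)|},\qquad \hat g=(|\hat f'|^2+\sigma^2)\,dt^2+\sum_k\hat f_k^2\,d\chi_k^2 .$$
The metric $\hat g$ equals $g$ on a fixed neighborhood of the two cores, and $\hat g\to g$ smoothly as $\delta\to0$. Fix $\delta$ so small that $\hat g$ has $K>c$ and $\hat f$ is an embedded arc.

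All $\hat f_k$ are positive on $\mathrm{supp}\,\sigma$. So Lemma 2.3 gives a map
$$\Phi=\big(\hat f_ke^{i(\chi_k+\psi_k)}\big)_{k=1,2,3}$$
that induces $\hat g$. It takes values in $S^5$, since $|\hat f|=1$. Near each core the $\psi_k$ are constant, so $\Phi$ is a smooth immersion of $L(p,1)$.

It remains to check that $\Phi$ is injective. The moduli of its components determine $t$. If $0<t<\ell$, then $\hat f_2>0$, and at least one of $\hat f_1,\hat f_3$ is positive. Both $(\chi_1,\chi_2)$ and $(\chi_2,\chi_3)$ are bases of the character lattice, so $\Phi$ determines the point of $T^2$. The two cores are parametrized injectively by $\chi_1$ and $\chi_3$, respectively. Hence $\Phi$ is an embedding. \qed

\head{Corollary 3.1.} \emph{For every $p\geq2$, every Riemannian manifold of dimension at least six contains an embedded $L(p,1)$ with positive sectional curvature.}

\head{Proof.} Regard $\R^6$ as a subspace of a tangent space and consider $\exp(\varepsilon\Phi)$. As $\varepsilon\to0$, the induced metric divided by $\varepsilon^2$ converges smoothly to $\hat g$. \qed

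\section{Spherical space forms in codimension four}

In this section we prove Theorem 1.2. In view of Theorem 3.1, we consider $M=S^3/\Gamma$ with $\Gamma$ noncyclic.

We use the following classical description \cite{Orlik,Scott}. The manifold $M$ has an effective circle action without fixed points, whose orbit space is a $2$-sphere. There are exactly three exceptional orbits, and their orders satisfy
\begin{equation}\label{platonic}
\frac1{q_1}+\frac1{q_2}+\frac1{q_3}>1 .
\end{equation}
Near an exceptional orbit of order $q$ there are coordinates $(e^{ix},\rho e^{iy})$ in which the action is generated by $q\,\partial_x+\nu\,\partial_y$, with $\nu$ prime to $q$. Then $\rho$ and $\beta=qy-\nu x$ are polar coordinates on the orbit space.

We realize the orbit space as a convex surface in $\R^3$ with three vertices, and the orbits as small circles in $\C^2$. The resulting map is singular along the exceptional orbits. The first lemma removes such singularities.

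\head{Lemma 4.1.} \emph{Let $0<\lambda<1<\kappa<k<2$ with $k(2-k)>\lambda^2$. Let $E:\R/2\pi\Z\to S^2$ be a smooth curve of constant speed $\lambda/q$. Let $\varphi_0,\varphi_1>0$, and let $n_0$ be a positive integer. For small $\rho>0$, consider the immersion
\begin{equation}\label{cone}
\big(\rho E(qy-\nu x),\ (\varphi_0-\varphi_1\rho^{\kappa})e^{in_0x},\ 0\big)\in\R^3\times\C^2 .
\end{equation}
It can be changed, in an arbitrarily small neighborhood of $\rho=0$, into a smooth positively curved immersion of the solid torus whose meridian is the $y$-circle.}

\head{Proof.} Given a curve $(f,\rho,\varphi)$, consider the map
$$\big(\rho E(qy-\nu x),\ \varphi e^{in_0x},\ fe^{iy}\big).$$
It induces the metric (\ref{toric}), where $dt^2=df^2+d\rho^2+d\varphi^2$ and
$$b^2=f^2+\lambda^2\rho^2,\qquad \mu=\frac{\lambda^2\rho^2}{b^2},\qquad \tau=\frac\nu q\,\mu,\qquad a^2=n_0^2\varphi^2+\frac{\nu^2}{q^2}\,b^2\mu(1-\mu).$$
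The immersion (\ref{cone}) is the case $f=0$. It has positive curvature by Lemma 2.2, since then $u=0$, $b'>0$, and $a',a'',b''<0$.

\emph{Step 1.} For $\delta>0$, take the plane curve $\rho=\delta(f/\delta)^k$. Let $v$ be its arclength from the origin, and put $\varphi=\varphi_0-\varphi_1v^\kappa$. We claim that $K>0$ for $0<v\leq v_1$, where $v_1$ does not depend on $\delta$. All constants in this step are independent of $\delta$.

Put $X=(\rho/f)^2$ and $Y=X/(1+X)^2$. Then
$$b\approx v,\qquad X_v=\frac{(2k-2)X}{\sqrt{f^2+k^2\rho^2}}\approx\frac Xv,\qquad b_v^2=\frac{(1+k\lambda^2X)^2}{(1+\lambda^2X)(1+k^2X)}\approx1 .$$
With $A=\lambda^{-2}$, the convexity of $z\mapsto 1/z$ gives
$$\frac{d\log b_v^2}{dX}=\frac2{X+A/k}-\frac1{X+A}-\frac1{X+k^{-2}}\leq\frac2{X+A/k}-\frac2{X+(A+k^{-2})/2}.$$
The assumption $k(2-k)>\lambda^2$ says that $A/k>(A+k^{-2})/2$. Hence $-d\log b_v^2/dX\approx(1+X)^{-2}$, and so $-b_{vv}\approx Y/v$.

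Since $\mu=\lambda^2X/(1+\lambda^2X)$, we have $\mu_v=O(Y/v)$ and $\mu_{vv}=O(Y/v^2)$. Thus the first two $v$-derivatives of $b^2\mu(1-\mu)$ are $O(v)$ and $O(1)$. For small $v$ this gives $a\approx1$, $-a_v\approx v^{\kappa-1}$ and $-a_{vv}\approx v^{\kappa-2}$. Using $dt=\sqrt{1+\varphi_v^2}\,dv$, we obtain $u=O(Y)$ and
$$J_0>0,\qquad J_{11}\geq c_1v^{\kappa-2},\qquad J_{22}\geq c_1\Big(\frac Y{v^2}+v^{2\kappa-4}\Big),\qquad |J_{12}|\leq\frac{CY}v .$$
As $Y\leq1$ and $\kappa<2$, the claim follows from Lemma 2.2.

\emph{Step 2.} Fix $v_1$, as small as we wish. As $\delta\to0$, we have $f\to0$ and $\rho\to v$ smoothly on $v_1/2\leq v\leq v_1$. For small $\delta$, a cutoff function on this interval therefore joins the new immersion to (\ref{cone}) and keeps $K>0$. Fix such a $\delta$.

\emph{Step 3.} Near the origin we use $f$ as the parameter. We have $\varphi_0-\varphi=\varphi_1f^\kappa(1+o(1))$, and the corresponding asymptotics hold for two derivatives. Keep $\varphi$, and replace $\rho$ by $\zeta(f/f_0)\rho$. Here $\zeta$ is a fixed cutoff function with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$.

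For $f\leq f_0$, the $j$-th derivatives of $\rho$ and $\mu$ are $O(f^{k-j})$ and $O(f^{2k-2-j})$, uniformly in $f_0$. Hence, for small $f_0$,
$$J_0>0,\quad J_{11}\geq c_1f^{\kappa-2},\quad J_{22}\geq c_1f^{2\kappa-4}-Cf^{2k-4},\quad |J_{12}|\leq Cf^{2k-3}.$$
Since $k>\kappa$, the curvature is positive if $f_0$ is small enough.

For $f\leq f_0/2$ we now have $\rho=0$. There the map covers the hypersurface $|z_1|=\varphi(|z_2|)$ of $\C^2$, and $\varphi_f,\varphi_{ff}<0$. Near $f=0$, replace $\varphi$ by a smooth even function with $\varphi_{ff}<0$. The hypersurface becomes smooth and has definite second fundamental form. This proves the lemma. \qed

\medskip
Next we construct the base surface. Near a vertex, $\rho$ will denote the Euclidean distance from that vertex.

\head{Lemma 4.2.} \emph{Let $q_1,q_2,q_3\geq2$ satisfy $(\ref{platonic})$. Then there exist a compact convex surface $B\subset\R^3$ with vertices $o_1,o_2,o_3$ and smooth complement $B_0$, smooth functions $\omega\geq0$ and $U$ on $B_0$, and numbers $1<\kappa<k<2$ and $\delta_1>0$, with the following properties.\\
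$(i)$ Near $o_i$, the surface $B$ is a cone of total angle $2\pi\lambda_i/q_i$ with $\lambda_i^2<k(2-k)$, and $U=-\delta_1\rho^\kappa$.\\
$(ii)$ The function $\omega$ vanishes exactly on three disjoint closed discs $D_i$ around the $o_i$. On $D_i\setminus\{o_i\}$ we have $\nabla^2U<0$.\\
$(iii)$ On a neighborhood of the closure of $B\setminus\bigcup_iD_i$, we have $K_B>0$ and
\begin{equation}\label{fat}
\frac{\omega^2}4\,g_B-\nabla^2U>\frac{d\omega\otimes d\omega}{4K_B}.
\end{equation}
$(iv)$ For each integer $d\neq0$ there is a map $G:B\to\C P^1$ of degree $d$, smooth on $B_0$ and constant on each $D_i$, which pulls back the area form to a nonzero constant multiple of $\omega\,dA$.}

\head{Proof.} By (\ref{platonic}) there is a plane triangle $o_1o_2o_3$ with angles $\alpha_i<\pi/q_i$. At $o_i$, take Euclidean coordinates with the $x_3$-axis along the inner bisector and the $x_1$-axis in the plane of the triangle. Put
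$$N=\sqrt{x_1^2/A_1^2+x_2^2/A_2^2},$$
where $A_1$ is slightly larger than $\tan(\alpha_i/2)$ and $A_2$ is small. The cone $x_3\geq N$ contains the other two vertices in its interior. The total angle of its boundary is close to $2\alpha_i$, so it equals $2\pi\lambda_i/q_i$ with $\lambda_i<1$. Choose $1<\kappa<k<\frac32$ with $k(2-k)>\lambda_i^2$ for all $i$.

For small $\delta>0$, the convex set
$$x_3\geq\xi(N),\qquad \xi(N)=N+\delta N^{5/4},$$
still contains the other two vertices in its interior. Its boundary has positive curvature away from $o_i$. The intersection of these three sets is compact. We round off its edges by taking a regularized maximum of the three convex functions $\xi(N)-x_3$. This gives a convex surface $B$, unchanged near the $o_i$, which is smooth with $K_B>0$ on $B_0$.

Near $o_i$ we have $N\approx\rho$ and $K_B\approx\xi'\xi''/N\approx\rho^{-7/4}$. The second fundamental form is $O(\rho^{-1})$, and the normal component of the position vector is $O(N\xi'-\xi)=O(\rho^{5/4})$. Hence $\nabla^2(\rho^2/2)=g_B+O(\rho^{1/4})$. Since $|d\rho|\leq1$, on a small punctured neighborhood $W_i$ of $o_i$ we get
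\begin{equation}\label{hess}
\nabla^2\rho^\kappa=\kappa\rho^{\kappa-2}\big(\nabla^2(\rho^2/2)-(2-\kappa)\,d\rho^2\big)\geq c_1\rho^{\kappa-2}g_B .
\end{equation}
Let $U_0$ be a smooth function on $B_0$ that equals $-\rho^\kappa$ on each $W_i$. Put $U=\delta_1U_0$, with $\delta_1$ so small that $\nabla^2U<\frac14g_B$ on $B_0$.

Near $o_i$, let $\mathcal A=\mathcal A(N)$ be the area of the sublevel set of $N$. Then $\mathcal A\approx\rho^2$ and $|d\mathcal A|=O(\rho)$. There is an angular coordinate $\phi$ with $dA=\frac1{2\pi}d\mathcal A\wedge d\phi$. Fix a smooth function $\Lambda$ with $\Lambda=0$ on $(-\infty,1]$, $\Lambda'>0$ on $(1,\infty)$, and $\Lambda(s)^2=s-1$ for $s\geq2$. For small $r>0$, put
$$\omega=(\Lambda^2)'(\mathcal A/r^2)\ \text{ near the }o_i,\qquad \omega=1\ \text{ elsewhere},\qquad D_i=\{\mathcal A\leq r^2\}.$$
Where $d\omega\neq0$ we have $\rho\approx r$. There $|d\omega|^2/K_B\leq Cr^{-1/4}$, while $-\nabla^2U\geq c_1r^{\kappa-2}g_B$. Since $\kappa<\frac32$, inequality (\ref{fat}) holds on $B_0$ for small $r$. Fix such an $r$.

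To make $B$ exactly conical near $o_i$, fix a smooth convex function $\xi_0\geq0$ on $[0,\infty)$ that is linear near $0$, vanishes at $0$, and equals $s^{5/4}$ for $s\geq1$. Replace $\xi$ by $N+\delta r_1^{5/4}\xi_0(N/r_1)$ with $r_1\ll r$, and keep the formula $U=-\delta_1\rho^\kappa$. The change takes place in the interior of $D_i$ and does not increase $\lambda_i$. In the changed region $\nabla^2(\rho^2/2)=g_B+O(r_1^{1/4})$, so (\ref{hess}) persists for small $r_1$. This proves (i)--(iii).

For (iv), collapse each $D_i$ to a point, and use $\Lambda(\mathcal A/r^2)e^{i\phi}$ as a coordinate near that point. Then $\omega\,dA$ becomes a smooth area form on a $2$-sphere. By Moser's theorem \cite{Moser}, some diffeomorphism onto the round $\C P^1$ carries it to a constant multiple of the area form. Area-preserving diffeomorphisms act transitively on pairs of distinct points, so we may assume that $D_1$ and $D_2$ go to the poles. Now compose with the map that multiplies the longitude by $d$. Near $D_i$, the composite $G$ is a smooth function of $(\Lambda,\phi)$ for $\Lambda\geq0$, and it is constant for $\Lambda=0$. Hence $G$ is smooth on $B_0$, and it has the required properties. \qed

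\head{Proof of Theorem 1.2.} A compact $3$-manifold with positive sectional curvature is diffeomorphic to a spherical space form by Hamilton's theorem \cite{Hamilton}.

Conversely, let $M=S^3/\Gamma$. By Whitney's theorem \cite{Whitney}, embeddings are dense in $C^\infty(M,\R^7)$. So it suffices to find a positively curved immersion. If $\Gamma$ is cyclic, we use the round sphere or Theorem 3.1. Assume that $\Gamma$ is noncyclic, and take $B,\omega,U$ from Lemma 4.2.

Identify the orbit space with $B$. We may do this so that, near the $i$-th exceptional orbit, the orbit map $\Pi:M\to B$ is
$$\Pi=o_i+\rho E_i(q_iy-\nu_ix),$$
where $E_i$ parametrizes the link of the cone with constant speed $\lambda_i/q_i$.

Let $Q=q_1q_2q_3$. Then $M/\Z_Q$ is a principal circle bundle over $B$, trivialized near $o_i$ by $e^{i(Q/q_i)x}$. Its Euler number is nonzero, because $H^1(M;\mathbb Q)=0$. So it is isomorphic to the pullback of the Hopf bundle under a map $G$ from Lemma 4.2(iv). We obtain a map $Z:M\to S^3\subset\C^2$ which covers $G$ and is equivariant of weight $Q$. After a gauge transformation, $Z=e^{i(Q/q_i)x}Z_i$ near the $i$-th exceptional orbit, where $Z_i$ is a constant unit vector. The pullback $\theta$ of the Hopf connection form satisfies $d\theta=c_0\,\omega\,dA$ with a constant $c_0\neq0$.

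For small $\varepsilon>0$, put
$$\varphi=\varepsilon(1+\varepsilon^2c_0^2U),\qquad \Phi=(\Pi,\varphi Z):M\longrightarrow\R^3\times\C^2 .$$
Over $B_0$, the map $\Phi$ is an immersion with induced metric
$$\big(g_B+d\varphi^2+\varphi^2G^*g_{\C P^1}\big)+\varphi^2\theta^2 .$$

We first work over a compact neighborhood of the closure of $B\setminus\bigcup_iD_i$ on which Lemma 4.2(iii) holds. There the metric in brackets is $g_B+O(\varepsilon^2)$, and the function $u$ of Lemma 2.1 is $\frac12\varepsilon c_0\omega+O(\varepsilon^3)$. Both estimates hold with derivatives. Up to the sign of the off-diagonal block, the curvature operator is therefore
$$\begin{pmatrix}K_B+O(\varepsilon^2)&\frac12\varepsilon c_0\,d\omega+O(\varepsilon^3)\\[3pt] \frac12\varepsilon c_0\,d\omega+O(\varepsilon^3)&\ \varepsilon^2c_0^2\big(\frac14\omega^2g_B-\nabla^2U\big)+O(\varepsilon^4)\end{pmatrix}.$$
By (\ref{fat}), it is positive definite for small $\varepsilon$. Fix such an $\varepsilon$.

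Over $D_i\setminus\{o_i\}$, the map $Z$ takes values in one Hopf circle. So $\Phi$ covers the hypersurface $|z|=\varphi$ of $B_0\times\C$. Since $\nabla^2\varphi<0$ there, the Hessian of $|z|-\varphi$ is nonnegative, and its kernel is the radial direction of $\C$. This direction is transverse to the hypersurface, so the second fundamental form is definite. As $B_0\times\C$ has nonnegative curvature, the Gauss equation gives $K>0$.

Finally, near each exceptional orbit, $\Phi$ has the form (\ref{cone}) up to an isometry of $\R^7$. Applying Lemma 4.1 three times, we obtain a smooth positively curved immersion of $M$. \qed

\head{Question.} \emph{Which spherical space forms, other than $S^3$ and the $L(p,1)$, immerse in $\R^6$ with positive sectional curvature?}

\section{Isotropic curvature in codimension three}

Let $h=(A_0,A_1,A_2)$ be an $\R^3$-valued symmetric bilinear form on $\R^n$. By (\ref{gauss}), its curvature operator is the quadratic form
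$$R_h(\omega)=\sum_{\alpha=0}^2\langle(\Lambda^2A_\alpha)\,\omega,\omega\rangle,\qquad \omega=\sum_{i<j}\omega_{ij}\,e_i\wedge e_j .$$
We call $h$ \emph{positively curved} if $R_h(\omega)>0$ for every nonzero decomposable $\omega$.

\head{Lemma 5.1.} \emph{For $n\geq4$, the form
$$h(x,x)=\Big(26x_1^2+9x_2^2+\sum_{j\geq3}x_j^2,\ \ 10x_1x_3-2x_2x_4,\ \ 10x_1x_4+2x_2x_3\Big)$$
is positively curved. In the frame $\{e_1,e_2,e_3,-e_4\}$ it satisfies
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}=-2 .$$}

\head{Proof.} Write $A_0=\mathrm{diag}(a_1,\dots,a_n)$. A direct computation gives
\begin{align*}
R_h(\omega)={}&234\,\omega_{12}^2+\omega_{34}^2+\omega_{13}^2+\omega_{14}^2+8\omega_{23}^2+8\omega_{24}^2\\
&-20\,\omega_{12}\omega_{34}+10(\omega_{14}\omega_{23}-\omega_{13}\omega_{24})+\sum_{i<j,\ j\geq5}a_i\,\omega_{ij}^2 .
\end{align*}
If $\omega$ is decomposable, then $\omega_{14}\omega_{23}-\omega_{13}\omega_{24}=-\omega_{12}\omega_{34}$. Hence
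$$R_h(\omega)=9\omega_{12}^2+(15\omega_{12}-\omega_{34})^2+\omega_{13}^2+\omega_{14}^2+8\omega_{23}^2+8\omega_{24}^2+\sum_{i<j,\ j\geq5}a_i\,\omega_{ij}^2,$$
which is positive for $\omega\neq0$. In the given frame $R_{1234}=10$, so the isotropic curvature is $1+1+8+8-20=-2$. \qed

\head{Proof of Theorem 1.3.} Let $h$ be as in Lemma 5.1. For $0\leq z\leq1$, the curvature operator of $(A_0,zA_1,zA_2)$ is a convex combination of those of $(A_0,0,0)$ and $h$. So this form is positively curved. Moreover, $A_0$ can be joined to the identity $I$ through positive definite matrices. Hence there is a smooth family $h_s$, $s\in\R$, of positively curved forms with
$$h_s=h\ \text{ for } s\leq-2,\qquad h_s=h_0=(I,0,0)\ \text{ for } s\geq-1 .$$

Near one of its points, write a unit sphere in $\R^{n+1}\subset\R^n\times\R^3$ as the graph of $P_0(x)=(1-\sqrt{1-|x|^2},0,0)$. For small $\eta>0$, replace $P_0$ by
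$$P(x)=P_0(x)+\tfrac12\big(h_{\eta\log|x|}-h_0\big)(x,x).$$
The map $P$ is smooth, and $P=P_0$ for $|x|\geq e^{-1/\eta}$. So we obtain an embedded sphere. For $|x|\leq e^{-1/\eta}$ we have
$$dP=O(|x|),\qquad \nabla^2P=h_{\eta\log|x|}+O(\eta)+O(|x|^2).$$
The $h_s$ form a compact set of positively curved forms. By (\ref{gauss}), the graph of $P$ has positive sectional curvature for small $\eta$. Its second fundamental form at $x=0$ is $h$, so the theorem follows from Lemma 5.1. \qed

\end{document}
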